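# Level statistics and localization in 2D quantum percolation at low doping: Poisson law and arithmetic clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-dimensional Lifshitz model, with exponentially decaying hopping between randomly occupied lattice sites, is studied at low concentration $c$. We derive the limiting level spacing distribution of the whole band. It has the form $q\,\delta(s)+(1-q)e^{-s}$. For $N=c^{-\theta}$ occupied sites the statistics is Poissonian if $\theta<1$, while $q$ increases by a step at every positive integer $\theta$. The first step is a Gaussian crossover at $N\approx c^{-1}(\ln 1/c)^{-\ln 2}$. We also show that all but a vanishing fraction of the levels are insensitive to the boundary conditions, for every system size.

---

Level spacings are a standard test for localization in disordered systems. Extended states repel each other, whereas states localized far apart should give the Poisson distribution $P(s)=e^{-s}$. For continuously distributed potentials the latter statement is a theorem in the localized regime [1,2]. Two-valued disorder is much harder. Poisson statistics at arbitrary coupling was obtained only recently, in one dimension [3]. In higher dimensions, localization is known near the band edge for nearest neighbor hopping [4,5]. With long-range hopping it is known on the line for a special class of kernels [6].

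Quantum percolation has two-valued disorder in the hopping itself. Its level statistics was computed numerically for nearest neighbor transfer in Ref. [7]. Letz and Ziegler [8] studied exponentially decaying transfer, with up to 400 occupied sites. They found the strongest repulsion near the percolation threshold. At low doping they found a tendency towards Poisson statistics and a weak response to the boundary conditions. The usual explanation is Lifshitz's picture of isolated pairs [9], which has been extended by renormalization arguments for related matrices [10]. The pair picture fails near the band center, where the relevant bonds percolate. We know of no rigorous result on the level statistics of this model.

The aim here is to solve the low doping limit for the entire band. We prove the Poisson law and locate the system size at which it breaks down. The breakdown occurs because almost every level is fixed, with exponential accuracy, by a finite "molecule" of sites, and on a lattice molecules repeat.

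The connection between exponentially small eigenvalues and assignment problems is known [11], and dimer pictures of random hopping appear in Ref. [12]. Our upper and lower bounds are modeled on those of Refs. [13,14]. Locality of optimal matchings has been studied for independent weights [14,15], but Euclidean distances are dependent. We use instead a sum rule and a parity argument (Lemmas 4 and 5).

Each site of the $L\times L$ periodic square lattice is occupied independently with probability $c$, and $N=cL^2$. The Hamiltonian has zero diagonal, and between occupied sites

$$H_{xy}=t\,e^{-\alpha(|x-y|-r_0)_+}.\tag{1}$$

The parameters $\alpha,t>0$ and $r_0\ge0$ are fixed, and we use units with $te^{\alpha r_0}=1$. We consider any sequence with

$$c\to0,\qquad N\to\infty,\qquad \ln N/\ln(1/c)\to\theta\in[0,\infty].$$

Let $E_1\le E_2\le\dots$ be the levels and $\bar n(E)$ the mean number of levels up to $E$. We unfold at a relative resolution $\gamma$:

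$$U(E)=\frac1{2\gamma}\int_{-\gamma}^{\gamma}\bar n(e^uE)\,du,\qquad s_j=U(E_{j+1})-U(E_j).\tag{2}$$

Any $\gamma$ with $\ln(1/c)\ll\ln(1/\gamma)\ll c^{-1/2}$ is allowed. For finite $\theta$ this means $\gamma\ll1/N$, so the smoothing is extremely fine.

**Theorem 1.** *There are universal constants $w_k>0$, $k\ge2$, with $\sum_k w_k=1$ and $w_2\ge 6\pi/(8\pi+3\sqrt3)>0.62$, such that for every bounded Lipschitz function $f$*

$$\frac1N\sum_jf(s_j)\longrightarrow q\,f(0)+(1-q)\int_0^\infty f(s)e^{-s}ds\tag{3}$$

*in probability, with the following $q$.*

*(a) If $\theta$ is not a positive integer, then $q=\sum_{k<\theta+1}w_k$. For $\theta<1$ this is the Poisson law, which then also holds with $U=\bar n$.*

*(b) Let $\theta=1$ and $\lambda=\ln\ln(1/c)$. If $(\log_2(Nc)+\lambda)/\sqrt\lambda\to\zeta\in[-\infty,\infty]$, then $q=w_2\Phi(\zeta)$, where $\Phi$ is the standard normal distribution function.*

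**Theorem 2.** *Multiply $H_{xy}$ by the Peierls phase $e^{i\phi\cdot(x-y)}$, with any $\phi$. Apart from $o(N)$ levels on average, the old and new levels can be paired so that $|E'/E-1|\le\gamma$. In the cases of Theorem 1, at least $(1-q-o(1))N$ eigenvectors of $H$, on average, have weight $1-o(1)$ on at most two sites.*

The derivation starts from a finite set $X\subset\mathbb R^2$. After rescaling lengths by $\sqrt c$, the Hamiltonian becomes

$$M_{xy}=e^{-\beta|x-y|}\quad(x\ne y),\qquad \beta=\alpha/\sqrt c .$$

Let $d=(d_e)$ be the vector of all distances in $X$. We call $X$ *generic* if $k\cdot d\neq0$ for every nonzero integer vector with $|k_e|\le4$. We call it *$\delta$-regular* if all these numbers have modulus at least $\delta$ and $|X|\le1/\delta$, where $\delta\le1$. Poisson samples are almost surely generic. Indeed, $k\cdot d$ is analytic on the connected set of configurations of distinct points, and it is not constant because it has a cusp at a collision.

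Fix an interior $X^\circ\subset X$ and put $b=|X\setminus X^\circ|$. A *$j$-matching* is a set of $j$ arcs $x\to y$, with $x\in X^\circ$ and $y\in X\setminus\{x\}$, having distinct tails and distinct heads. Let $C_j$ be its minimal total length, and put $\rho_j=C_j-C_{j-1}$. If no $j$-matching exists, put $\rho_j=\infty$.

By the theory of shortest augmenting paths [16], $\rho_j$ is nondecreasing. Moreover, optimal matchings can be chosen with nested tail sets $J_j=\{x_1,\dots,x_j\}$ and nested head sets $I_j=\{y_1,\dots,y_j\}$. Define

$$\rho^-(x_j)=\rho_j,\qquad\rho^+(y_j)=\rho_j,$$

with the value $\infty$ for points that never appear.

For generic $X$ the vector $m_j$ of undirected edge multiplicities of an optimal $j$-matching is unique. With $D_j=m_j-m_{j-1}$ we have

$$\rho_j=D_j\cdot d,\qquad\sum_{e\ni z}D_{j,e}=\mathbf 1_{z=x_j}+\mathbf 1_{z=y_j}.\tag{4}$$

We call $j$ a *corner* if $j=0$ or $\rho_j<\rho_{j+1}$.

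**Lemma 1.** *Let $X$ be generic.*

*(i) At most two finite $\rho_j$ coincide. If $\rho_j=\rho_{j+1}$, then $x_{j+1}=y_j$ and $y_{j+1}=x_j$.*

*(ii) The edges of $D_j$ have length at most $\rho_j$. The points $x_j$ and $y_j$ lie in the same component of its support.*

*(iii) At a corner, all optimal matchings have the same heads and tails. Also $\rho^-\le\rho^+$ on $X^\circ$, and for every $T$*

$$\sum_{x\in X^\circ}\big[\min(\rho^+(x),T)-\min(\rho^-(x),T)\big]\le bT.\tag{5}$$

*(iv) If $X^\circ=X$, then $\rho^-=\rho^+=:\rho$ and the support of $D_j$ is connected. Points with $\rho(x)>T$ are more than $T$ apart.*

*Proof.* (i) Equal values have equal vectors $D$ by genericity. Now use (4) and the fact that the tails are distinct.

(ii) Deleting an arc of an optimal $j$-matching shows that its length is at most $\rho_j$. In each component the sum of the degrees (4) is even, which gives the second claim.

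(iii) A matching consists of cycles and paths. Suppose that an optimal one contains a path lying in $X^\circ$. Replace the odd edges of the path by 2-cycles and drop the even ones, or do the reverse. The two resulting matchings have average length $C_j$.

If the path has an even number of edges, this contradicts the uniqueness of $m_j$. If the number is odd, then $C_{j-1}+C_{j+1}\le2C_j$, so $j$ is not a corner.

Hence at a corner every path ends outside $X^\circ$, and its orientation is fixed by $m_j$. This determines $I_j$ and $J_j$, and gives $I_j\cap X^\circ\subset J_j$ and $|J_j\setminus I_j|\le b$. Therefore at most $b$ points satisfy $\rho^-\le u<\rho^+$ for any $u$. Integration over $u$ gives (5).

(iv) Now $I_j=J_j$ at corners. Let $j<j'$ be consecutive corners. Suppose that $D'$ is a component of $m_{j'}-m_j=(j'-j)D_{j'}$ not containing $x_{j'}$. All its degrees vanish. So $m_j+D'$ and $m_{j'}-D'$ are unions of cycles with $j$ and $j'$ arcs. Optimality forces $D'\cdot d=0$, a contradiction.

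Finally, let $j$ be the number of $\rho_i\le T$. Two unused points within distance $T$ would give $C_{j+2}\le C_j+2T$, which is impossible. ∎

For $X^\circ=X$ we call $D_j$, or its support, the *molecule* of $x_j$.

To control the surroundings of $X$, let $A$ be the rectangular matrix formed by the columns of $M$ in $X^\circ$. For $\eta>0$ put

$$g_x^-=\eta^2\big[(A^*A+\eta^2)^{-1}\big]_{xx},\qquad g_x^+=\eta^2\big[(AA^*+\eta^2)^{-1}\big]_{xx}.$$

Both increase with $\eta$. We write $\delta_x$ for the unit vector at $x$.

**Lemma 2.** *Let $M'$ be any Hermitian matrix on a finite set containing $X$ whose columns in $X^\circ$ are those of $M$, extended by zero. For $x\in X^\circ$,*

$$g_x^-\le g_x:=\eta^2\big[(M'^2+\eta^2)^{-1}\big]_{xx}\le g_x^+,\tag{6}$$

$$\big\|\eta(M'-i\eta)^{-1}\delta_x-\eta(M-i\eta)^{-1}\delta_x\big\|\le2\sqrt{g_x^+-g_x^-}.\tag{7}$$

*Proof.* The upper bound follows from $M'^2\ge AA^*$. Let $\varphi=(M'^2+\eta^2)^{-1}\delta_x$ and $\varphi_0=(A^*A+\eta^2)^{-1}\delta_x$. Then $\varphi_0$ is the projection of $\varphi$ onto $\ell^2(X^\circ)$ in the scalar product defined by $M'^2+\eta^2$. Hence

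$$\big\|\eta(M'-i\eta)^{-1}\delta_x-\eta(A+i\eta)\varphi_0\big\|^2=\eta^2\|(M'+i\eta)(\varphi-\varphi_0)\|^2=g_x-g_x^- .$$

This proves the lower bound. The vector $(A+i\eta)\varphi_0$ does not depend on $M'$, and $M'=M$ is allowed, so (7) follows. ∎

Call $x\in X^\circ$ *stable* if $\rho^-(x)=\rho^+(x)<\infty$.

**Lemma 3.** *Let $X$ be $\delta$-regular, $\beta$ large and $\eta=e^{-\beta u}$. With constants depending only on $\delta$:*

*(i) If $|u-\rho_j|\ge\delta/2$ for all $j$, then $g_x^\pm=\mathbf 1_{u<\rho^\pm(x)}+O(e^{-\delta\beta})$.*

*(ii) If $x$ is stable and $|u-\rho^\pm(x)|\le\delta/2$, then $g_x^+-g_x^-=O(e^{-\delta\beta})$.*

*(iii) For $|X|\ge2$ the eigenvalues of $M$ can be labeled by the points of $X$, so that*

$$E_x=\pm2^{l/2}e^{-\beta\rho(x)}\big(1+O(e^{-\delta\beta})\big),\qquad l\in\mathbb Z,\quad |l|\le1/\delta.\tag{8}$$

*Two eigenvalues with equal $\rho$ have opposite signs. The normalized eigenvector $\psi_x$ has weight $O(e^{-\delta\beta})$ outside the one or two points $y$ with $\rho(y)=\rho(x)$.*

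*Proof.* (i) The Cauchy–Binet formula gives

$$\det(1+A^*A/\eta^2)=\sum_{|I|=|J|}\eta^{-2|J|}(\det A_{IJ})^2 .$$

By Cramer's rule, $g_x^-$ is the fraction of this sum with $x\notin J$, and $g_x^+$ is the fraction with $x\notin I$.

Each minor is a signed sum over matchings. The minimum of $C_j-ju$ is attained at a corner, with margin $\delta/2$. There the optimal matchings differ only by reversing cycles, which preserves the sign. Thus $|\det A_{I_jJ_j}|=2^{\nu}e^{-\beta C_j}(1+O(e^{-\delta\beta}))$, where $\nu$ counts the cycles of length at least three. All other terms in the sum are smaller by a factor $O(e^{-\delta\beta})$.

(ii) Put $\rho_*=\rho^\pm(x)$. By Lemma 1(i), the tails and the heads with value $\rho_*$ form the same set $S$ of one or two stable points. For points outside $S$, part (i) and monotonicity show that $g^\pm$ is constant up to $O(e^{-\delta\beta})$ on $|u-\rho_*|\le\delta/2$.

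Since $AA^*$ and $A^*A$ have the same nonzero spectrum,

$$\sum_{X}(1-g^+)=\sum_{X^\circ}(1-g^-).$$

Subtract this identity at $u=\rho_*-\delta/2$. We obtain $\sum_S(g^+-g^-)=O(e^{-\delta\beta})$, and each term is nonnegative by (6).

(iii) Take $X^\circ=X$. The coefficient of $E^{|X|-j}$ in the characteristic polynomial is a sum over unions of cycles with $j$ arcs. At a corner it equals $\pm2^\nu e^{-\beta C_j}(1+O(e^{-\delta\beta}))$. At any other $j$ the vector $m_j$ has vertices of degree one, so the coefficient is $O(e^{-\beta(C_j+\delta)})$.

On the scale $E=e^{-\beta\rho(x)}v$ the polynomial is therefore proportional to a power of $v$ times a binomial of degree one or two, up to $O(e^{-\delta\beta})$. Rouché's theorem gives (8). The roots are real, so in degree two their signs are opposite.

If $\rho(y)\ne\rho(x)$, then $g_y$ changes by $O(e^{-\delta\beta})$ between $u=\rho(x)\pm\delta/2$. By the spectral theorem this change is at least $|\psi_x(y)|^2/2$. ∎

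Letting $\beta\to\infty$ in (6) gives

$$\rho^-(x)\le\rho(x)\le\rho^+(x),\qquad x\in X^\circ,\tag{9}$$

where $\rho$ refers to the full matrix on $X$. After truncation at $T$, the same bounds hold for $\rho$ computed in any larger generic set whose additional points are at distance at least $T+1$ from $X^\circ$. The additional entries in the columns of $X^\circ$ are then $O(e^{-\beta(T+1)})$, which is negligible for $\eta\ge e^{-\beta T}$.

We next show that most points are stable. Fix $T\ge2$. Let $X$ be a Poisson process of unit intensity restricted to a square $\Lambda$ of side $\ell$. Let $\Lambda^\circ$ be the concentric square at distance $T+1$ from its boundary, and put $X^\circ=X\cap\Lambda^\circ$. Then $\mathbb E\,b=O(T\ell)$.

**Lemma 4 (sum rule).** *For this interior, and also for $X^\circ=X$,*

$$\mathbb E\sum_{j:\rho_j<T}\ \sum_z|\nabla_z\rho_j|^2\le CT^2\ell^2,$$

*where $z$ runs over the points of $X\cap\Lambda^\circ$ at distance at least 1 from $\partial\Lambda^\circ$.*

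*Proof.* Add a point $z\in\Lambda^\circ$ to a fixed configuration $X$. Define

$$\Psi(z)=\int_0^T\min_j(C_j-ju)\,du=-\tfrac12\sum_j(T-\rho_j)_+^2 .$$

The added point belongs to at most two arcs. So $\Psi(z)$ differs by at most $T^2$ from its value without $z$. Also $\Psi(z)-2T\sum_{a\in X}|z-a|$ is concave, being an integral of minima of concave functions. Hence the distributional Laplacian of $\Psi$ is at most its pointwise Laplacian.

For almost every $z$ the vectors $m_j$ are locally constant. Let $j(u)$ be the minimizing index. Using $\nabla^2|z-a|=|z-a|^{-1}$, we find

$$\nabla^2\Psi=-\sum_{\rho_j<T}|\nabla\rho_j|^2+\int_0^T\nabla^2C_{j(u)}\,du\le-\sum_{\rho_j<T}|\nabla\rho_j|^2+2T\sum_{|a-z|\le T}\frac1{|z-a|}.$$

Choose a smooth cutoff $0\le\chi\le1$ supported in $\Lambda^\circ$, equal to one at distance at least 1 from its boundary, with $\int|\nabla^2\chi|\le C\ell$. Integration against $\chi$ gives

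$$\int\chi\sum_{\rho_j<T}|\nabla\rho_j|^2dz\le CT^2\ell+2T\int\chi\sum_{|a-z|\le T}\frac{dz}{|z-a|}.$$

The mean of the last term is at most $4\pi T^2\ell^2$. The Mecke formula [17] converts the integral over $z$ into the required sum over points. ∎

**Lemma 5.** *For fixed $T$, the mean number of unstable $x\in X^\circ$ with $\rho^-(x)\le T-1$ is $o(\ell^2)$.*

*Proof.* We first show that large components are rare. For a point $z$ of the Poisson process in the whole plane, let

$$\omega(z)=\min_{k\ne0}\Big|\sum_{0<|a-z|\le T}k_a\frac{z-a}{|z-a|}\Big|,\qquad k_a\in\{0,\pm1,\pm2\}.$$

Almost surely $\omega(z)>0$. If $z$ lies in the support of $D_j$ and $\rho_j<T$, then $|\nabla_z\rho_j|\ge\omega(z)$.

For small $\omega_0$, the $T\times T$ cells containing a point with $\omega<\omega_0$ are rare and have a finite range of dependence. By the Peierls argument they do not percolate. So $\sum\omega(z)^2$ diverges along every infinite self-avoiding chain with steps at most $T$.

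Let $\tau_R(x)$ be the minimum of this sum over chains that start at $x$, stay in the disk $B_R(x)$ and reach distance $R-T$. By König's lemma, $\tau_R\to\infty$ almost surely.

Call $x$ *long* if $x\in\{x_j,y_j\}$ for some $\rho_j<T$ and its component in $D_j$ leaves $B_R(x)$, for either choice of interior. By Lemma 4, the mean number of long points is at most

$$\ell^2\big[\mathbb P(\tau_R\le K)+CT^2/K\big]+O(R\ell)$$

for every $K$. This is a small fraction of $\ell^2$ when $R$ is large.

Fix $0<\varepsilon<1/2$. Let $Z$ consist of the following points:

- the long points;
- the points outside $\Lambda^\circ$ or within $3R$ of its boundary;
- the points whose summand in (5) exceeds $\varepsilon$, of which there are at most $bT/\varepsilon$.

Let $x\notin Z$ be unstable with $\rho^-(x)\le T-1$. Then $x=x_j=y_i$ with $\rho_j<\rho_i\le\rho_j+\varepsilon$. Put $x'=y_j$ and $x''=x_i$. By Lemma 1(ii), both lie in $B_R(x)$.

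The maps $x\mapsto x'$ and $x\mapsto x''$ are injective. After discarding at most $2|Z|$ points $x$, we may assume $x',x''\notin Z$. We have

$$\rho^-(x')\le\rho^+(x')=\rho^-(x)<\rho^+(x)=\rho^-(x'')\le\rho^+(x''),$$

so $x,x',x''$ are distinct. By (9), their three values of $\rho$ lie in an interval of length $3\varepsilon$ below $T$. By Lemma 1(i) these values are not all equal.

The three molecules lie in $B_{2R}(x)$. Hence the distances in this disk satisfy $|k\cdot d|\le3\varepsilon$ for some nonzero $k$ with $|k_e|\le4$. For fixed $R$, the probability of this event tends to zero with $\varepsilon$. Now let $\ell\to\infty$, then $\varepsilon\to0$, then $R\to\infty$. ∎

Call $x$ *good* if it is stable and $\rho^\pm(x)\le T-1$. By Lemma 1(iv), Eq. (9) and Lemma 5, the mean fraction of points that are not good is $O(T^{-2})+o(1)$ as $\ell\to\infty$.

By the extension of (9) and genericity, the molecule of a good point is unchanged when finitely many points of the process outside $\Lambda$ are added. A typical point of the infinite Poisson process therefore has a well-defined finite molecule. **We define $w_k$ as the probability that this molecule has $k$ sites.** Then $\sum_{k\ge2}w_k=1$.

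If $x$ and $y$ are mutual nearest neighbors, $\delta_x\pm\delta_y$ become eigenvectors as $\beta\to\infty$. So $\rho(x)=|x-y|$, and the molecule is this pair. A point has such a partner with probability $\pi/(4\pi/3+\sqrt3/2)$, the ratio of the area of a disk to that of the union of the two empty disks. This is the stated bound on $w_2$.

To see that $w_k>0$, take a straight chain of $k$ points with unit steps if $k$ is even. If $k$ is odd, take a unit triangle with a straight tail of $k-3$ steps. Slightly shorten the disjoint edges that cover all points except the two ends, or except the tip. These edges are matched first. The last molecule converts them into the unique cover of the figure by 2-cycles and, for odd $k$, the triangle. It involves all $k$ points. An isolated small perturbation of this figure has positive probability.

We now return to the lattice. Given $\epsilon>0$, choose $T$, $\ell$ and then $\delta$ so that all but a mean fraction $\epsilon$ of the Poisson points are good and lie in a $\delta$-regular sample. Constants below may depend on these choices, except those in $O(\epsilon)$.

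Cut the rescaled torus into $B\sim N/\ell^2$ congruent lattice squares of side $\ell+o(1)$, leaving a strip with $o(N)$ points on average. Their configurations are independent and converge in law to the Poisson sample. Matchings and molecules are locally constant at generic configurations. So the fractions just computed carry over.

We also require that the squared lattice distances $n_e$ in a square have distinct square-free parts. This has probability $1-o(1)$. Indeed, for two different edges, fix all endpoints except one that belongs only to the second edge. Its squared length then has $O(c^{-1/2})$ forbidden values. Each has $r_2(n)=c^{-o(1)}$ representations as a sum of two squares, while the square has of order $c^{-1}$ sites.

Call the good points of regular squares with this property *retained*. Their mean number is $(1-O(\epsilon))N$, and their vectors $\psi_x$ are orthonormal.

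Let $x$ be retained and put $\eta=|E_x|$. For small $c$, the restriction of $H$ to its square is $M$. The block of $H$ joining $X^\circ$ to the outside has norm $O(c^{-1/2}e^{-\beta(T+1)})=O(\eta e^{-\beta})$. After removing this block we can apply Lemma 2.

By (4) and (9), the points on which $\psi_x$ is concentrated form the stable set $S$ of Lemma 3(ii). Thus

$$\Big\|\frac{\eta}{H-i\eta}\psi_x-\frac{\eta}{E_x-i\eta}\psi_x\Big\|=O(e^{-\delta\beta/2}).$$

For $|E/E_x-1|\ge\gamma^2$, the functions $\eta/(E-i\eta)$ and $\eta/(E_x-i\eta)$ differ by at least $\gamma^2/4$. The spectral weight of $\psi_x$ at these energies is therefore

$$O(\gamma^{-4}e^{-\delta\beta})=o(1),\tag{10}$$

whatever the size of the torus and the configuration outside the square.

By (8), $\ln|E_x|$ lies within $O(e^{-\delta\beta})$ of a number

$$v=\tfrac l2\ln2-\alpha\sum_eD_e\sqrt{n_e},\qquad n_e=O(1/c),\tag{11}$$

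where $l$, the coefficients and the number of terms are bounded. Let $\mathcal V$ be the set of all such numbers.

The difference of two of the sums in (11) is an algebraic integer of bounded degree, with conjugates of size $O(c^{-1/2})$. If it is nonzero, its norm is at least one, so its modulus exceeds a fixed power of $c$. Hence an interval of length $10\gamma$ contains $O(1)$ elements of $\mathcal V$.

Call the components of $\{E:\operatorname{dist}(\ln|E|,\mathcal V)\le3\gamma^2\}$ *windows*. Each has length $O(\gamma^2)$ in $\ln|E|$. Let $n_W$ be the number of levels of $H$ in a window $W$, and $n_W^0$ the number of retained $E_x$ in it. Orthonormality and (10) give

$$n_W\ge\sum_{E_x\in W}\langle\psi_x,\mathbf 1_W(H)\psi_x\rangle\ge(1-o(1))\,n_W^0 .$$

Comparing total numbers, we obtain for small $c$

$$\mathbb E\Big[\sum_W|n_W-n_W^0|+\#\{\text{levels outside the windows}\}\Big]=O(\epsilon)N.\tag{12}$$

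The level spacing distribution can now be computed from independent squares.

*Proof of Theorem 1.* Form a reference spectrum by placing $n_W^0$ levels at the midpoint of each window. Let $\mu$ be its mean counting measure, and $U_0$ the corresponding function (2). We pass to this spectrum in three steps.

1. Move every true level in a window to the midpoint. The windows fill a fraction $O(\gamma)$ of any interval of length $2\gamma$ in $\ln|E|$. Their total $dU$-measure is therefore $O(\gamma N)$, which bounds the change in $\sum f(s_j)$.
2. Add or remove the levels counted in (12). Each changes the sum by at most $3\|f\|_\infty$.
3. Replace $U$ by $U_0$. A displacement $O(\gamma^2)$ changes a smoothed unit mass by $O(\gamma)$ in total variation. So (12) gives $\|dU-dU_0\|=O(\epsilon)N$, which bounds the sum of the changes of all spacings.

The mean total error is $O(\epsilon)N$.

We claim that there is a set $\mathcal H$ of $o(N)$ *heavy* windows with

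$$\mu(\mathcal H)=(q+O(\epsilon))N,\qquad\max_{W\notin\mathcal H}\mu(W)=o(1).\tag{13}$$

In case (b), $o(N)$ reference levels are first discarded.

In case (a), let $\mathcal H$ contain the windows that can be produced by molecules with $k<\theta+1$ sites. Up to translation there are $O(c^{-(k-1)})$ molecules with $k$ sites, and $k$ is bounded. Hence $|\mathcal H|=o(N)$.

Square roots with distinct square-free parts are linearly independent over $\mathbb Q$ [18]. So the value (11) determines the $n_e$ up to boundedly many choices. Placing the sites along a spanning tree leaves only $c^{-o(1)}$ shapes. Each shape with $k$ sites occurs on average at most $L^2c^k=Nc^{k-1}$ times.

For $k>\theta+1$, the mean contribution to any window is thus $c^{\,k-1-\theta-o(1)}=o(1)$. These molecules add only $o(N)$ to $\mu(\mathcal H)$, and (13) follows from the definition of $w_k$.

In case (b), molecules with $k\ge3$ contribute $o(1)$ to each window by the same count. Pairs of squared length $n$ contribute $O(Nc\,r_2(n))$.

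We need the distribution of $r_2(a_1^2+a_2^2)$ when $\sqrt c\,(a_1,a_2)$ is uniform on the lattice points of a fixed square. It satisfies

$$\frac{\log_2r_2-\lambda}{\sqrt\lambda}\Longrightarrow\mathcal N(0,1).\tag{14}$$

This is an Erdős–Kac theorem (compare Ref. [19]), and the usual moment proof [20] applies as follows. We have $r_2(n)=4\prod_{p\equiv1\,(4)}(1+v_p(n))$, where $v_p(n)$ is the exponent of $p$ in $n$. Primes above $y=c^{-\lambda^{-1/3}}$ contribute $O(\lambda^{1/3})$ to $\log_2r_2$. Repeated primes below $y$ contribute an amount bounded in probability, since $p^2$ divides $n$ with probability $O(p^{-2})$.

Every fixed power of $y$ is $c^{-o(1)}$. So the number of primes $p\le y$, $p\equiv1\pmod 4$, dividing $n$ has the same moments, up to $o(1)$, as for independent events of probabilities $(2p-1)/p^2$. These probabilities sum to $\lambda+O(\ln\lambda)$, which proves (14).

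Eq. (14) also holds for the displacement of a retained pair. Indeed, the probability that a given pair is a good molecule in a regular square converges to an almost everywhere continuous function of its rescaled position. This function can be approximated by step functions, and the square-free condition removes only $o(N)$ levels.

Put $\Omega=2^{\lambda^{1/4}}$. Declare heavy the windows of pairs with $Nc\,r_2(n)\ge\Omega$. Since $\sum_{n\le C/c}r_2(n)=O(1/c)$, there are $O(N/\Omega)$ of them. By (14), these pairs form a fraction $\Phi(\zeta)+o(1)$ of all pair levels. The pairs with $\Omega^{-1}<Nc\,r_2(n)<\Omega$ form a fraction $o(1)$ and are discarded. This proves (13) with $q=w_2\Phi(\zeta)$.

It remains to evaluate the spacings. All but $|\mathcal H|$ of the reference levels in heavy windows are followed by a zero spacing. They give the first term of (3).

For the other levels, fix $s>0$. Cut both energy half-axes into intervals of length $\delta\beta/2$ in $\ln|E|$. Only $O(1)$ of these carry reference levels. By Lemma 3(iii), one square contributes at most one level to each.

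Mark the endpoints of these intervals and the heavy windows. Ignore windows within logarithmic distance $3\gamma$ of a mark, or separated from such a neighborhood by $\mu$-mass less than $s+1$. The non-heavy windows ignored have total mass $O(|\mathcal H|+1)=o(N)$.

Near any remaining window, $U_0$ differs by $o(1)$ from the counting function of $\mu$. The unfolded interval of length $s$ starting at this window therefore has $\mu$-mass $s+o(1)$. Given a level there, its own square has no further level in the interval. Each other square has one, independently, with probability $(s+o(1))/B$. The next spacing thus exceeds $s$ with probability

$$\Big(1-\frac{s+o(1)}B\Big)^{B-1}\longrightarrow e^{-s}.$$

This proves (3) for the mean, up to $O(\epsilon)$. Resampling one square changes the reference sum by $O(1)$, so its variance is $O(N)$ by the Efron–Stein inequality. Letting $\epsilon\to0$ proves (3).

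Finally let $\theta<1$ and $U=\bar n$. There are no heavy windows. At most $N/\epsilon$ windows have $\mathbb E\,n_W>\epsilon$. By (13) they contain $o(N)$ reference levels, and by (12) they contain $O(\epsilon)N$ true levels. Remove these levels. Moving the remaining levels, and the mean counting measure, to the window midpoints changes each spacing by at most $2\epsilon$. The rest of the proof applies with the exact counting function of $\mu$ in place of $U_0$. ∎

The sensitivity to boundary conditions, which is the Thouless criterion [21] used in Ref. [8], follows from the same estimates.

*Proof of Theorem 2.* Inside each square the Peierls phases can be removed by a diagonal unitary transformation. Lemma 2 allows an arbitrary Hermitian exterior. So (12) holds for the twisted Hamiltonian with the same numbers $n_W^0$. Pairing levels within windows leaves $O(\epsilon)N$ exceptions and gives relative differences $O(\gamma^2)$.

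By (12) and (13), on average at least $(1-q-O(\epsilon))N$ windows have $n_W=n_W^0=1$. In such a window, (10) shows that the eigenvector of $H$ has overlap $1-o(1)$ with $\psi_x$. By Lemma 3(iii), the latter is concentrated on at most two sites. Let $\epsilon\to0$. ∎

To summarize, the tendency towards Poisson statistics observed in Ref. [8] becomes exact at low doping, throughout the band, for $N$ below the crossover near $c^{-1}(\ln1/c)^{-\ln2}$. Beyond the crossover, more than 62% of the levels form extremely narrow clusters. Molecules with $k$ sites join these clusters when $N$ passes $c^{-(k-1)}$, up to factors $c^{o(1)}$. The levels remain insensitive to the boundary conditions at all sizes. Thus insensitivity to the boundary does not by itself lead to a Poisson spacing law in this model.

These results concern the limit $c\to0$ and give no rate of convergence. They do not describe the splitting inside a cluster below the resolution $\gamma$. They also leave open strict localization at fixed $c$ and the level repulsion near the percolation threshold.
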